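\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\Norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\Set}[1]{{\left\{{#1}\right\}}}
\newcommand{\Proof}[1]{\par\medskip\noindent{\bf Proof of #1.}}
\newcommand{\Qed}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{The density that forces all large distances\\ in a polytope norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

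\begin{abstract}
Let $K\subseteq\RR^d$ be a $0$-symmetric polytope with $N>d$ pairs of opposite
facets, and let $A\subseteq\RR^d$ be measurable. We prove that if the upper
density of $A$ exceeds
$$
\frac{C}{2^d\,(N-d)},
$$
where $C$ is an absolute constant, then every large enough number is a distance
between two points of $A$ in the norm with unit ball $K$. Apart from the value
of $C$ this is best possible, for every $d\ge2$ and every $N>d$. Kolountzakis
had obtained the threshold $C_d/N$, with $C_d$ growing faster than exponentially
in $d$. The corollaries are (a) the number of measurable colours needed to
prevent every colour class from having all large distances, up to an absolute
factor, and (b) an explicit bound on the number of facets of $K$ when a discrete
set has infinitely many gaps in its distance set.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

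Let $K\subseteq\RR^d$, $d\ge2$, be a $0$-symmetric convex body and let
$\Norm{\cdot}_K$ be the norm whose unit ball is $K$. To a measurable set
$A\subseteq\RR^d$ we attach its distance set and its upper density,
$$
D_K(A)=\Set{\Norm{x-y}_K:\ x,y\in A},\qquad
\overline\delta(A)=\limsup_{R\to\infty}\ \sup_Q\frac{|A\cap Q|}{|Q|},
$$
where $Q$ runs over the translates of $[0,R]^d$. The {\em critical density} of
$K$ is
$$
\rho(K)=\sup\Set{\overline\delta(A):\ D_K(A)\mbox{ contains no half-line}}.
$$
Thus a set of upper density greater than $\rho(K)$ has all large $K$-distances.

The Euclidean ball has critical density $0$, by the theorem of Furstenberg,
Katznelson and Weiss \cite{fkw}, Falconer and Marstrand \cite{fm} and Bourgain
\cite{bourgain}. Kolountzakis \cite{kol} showed that the same holds for every
$K$ which is not a polytope, and that
\begin{equation}\label{old}
\rho(K)\le C_d/N
\end{equation}
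for a polytope with $N$ pairs of opposite facets. His proof uses measures on
$\partial K$ with small Fourier transform at infinity, and the constant $C_d$
which it yields grows faster than exponentially with $d$. Our aim is to find the
right form of \eqref{old} in both variables $d$ and $N$. We leave aside the
parallelepipeds ($N=d$), for which even the problem with a single forbidden
distance has an elementary solution \cite{bbmp}.

\begin{theorem}\label{th:main}
Let $K\subseteq\RR^d$ be a $0$-symmetric polytope with $N>d$ pairs of opposite
facets. Then
$$
\rho(K)\le 2^{-d}\min\Set{\frac{3200}{N-d},\ \frac{ed}{N},\ \frac34}.
$$
If $d=2$ we also have $\rho(K)\le1/(N+1)$.
\end{theorem}

The first bound in the minimum has the right order for all $d$ and $N$, and the
last is exact for $N=d+1$, as the next theorem shows.

\begin{theorem}\label{th:examples}
Let $N>d\ge2$. In this statement $K$ denotes a $0$-symmetric polytope in $\RR^d$
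with $N$ pairs of opposite facets, and $A$ a measurable set for which $D_K(A)$
contains no odd integer.
\begin{itemize}
\item[(a)] If $N\ge d+2$ there are $K$ and $A$ with
$\overline\delta(A)=2^{-d}/(N-d)$. Moreover $\RR^d$ is the disjoint union of
$2^d(N-d)$ translates of $A$.
\item[(b)] If $N=d+1$ there are $K$ and $A$ with
$\overline\delta(A)=\frac34\,2^{-d}$.
\item[(c)] For every $K$ there is an $A$ with $\overline\delta(A)\ge2^{-N}$.
\end{itemize}
\end{theorem}

Write $\rho_d(N)$ for the supremum of $\rho(K)$ over the $0$-symmetric polytopes
in $\RR^d$ with $N$ pairs of facets. The two theorems give
$\rho_d(d+1)=\frac34\,2^{-d}$ and
\begin{equation}\label{two-sided}
\frac{1}{2^d(N-d)}\le\rho_d(N)\le\frac{3200}{2^d(N-d)}\qquad(d\ge2,\ N\ge d+2).
\end{equation}

\begin{remark}\rm
In the plane we get $\frac1{4(N-2)}\le\rho_2(N)\le\frac1{N+1}$ for $N\ge4$. The
regular hexagon may be taken as $K$ in Theorem \ref{th:examples}(b), so its
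critical density is exactly $3/16$. By comparison, the largest density of a set
avoiding one distance in that norm is $1/4$ (Shiryaev; see \cite{bbmp}).
\end{remark}

\begin{remark}\rm
Theorem \ref{th:examples}(c) is a simple averaging argument. With \cite{kol} it
shows that $\rho(K)=0$ if and only if $K$ is not a polytope. The question of
such a converse is raised in the closing remarks of Rice \cite{rice}.
\end{remark}

\begin{remark}\label{rem:constant}\rm
We have not found the best constants in \eqref{two-sided}. For fixed $d$ and
$N\to\infty$ our construction gives
$\rho_d(N)\ge(2-\frac2d-o(1))\,2^{-d}/N$. We do not know whether this is
asymptotically an equality.
\end{remark}

\begin{corollary}\label{cor:colours}
Let $K$ be as in Theorem \ref{th:main}. If $\RR^d$ is split into fewer than
$2^d(N-d)/3200$ measurable sets, then one of them has all large $K$-distances.
For every $N\ge d+2$ there is a $K$ for which this fails with $2^d(N-d)$ sets.
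\end{corollary}

\Proof{Corollary \ref{cor:colours}}
Among $n$ sets that cover $\RR^d$ one has upper density at least $1/n$. Apply
Theorem \ref{th:main} for the first claim and Theorem \ref{th:examples}(a) for
the second.
\Qed

Gaps in the distance sets of discrete sets were studied by Iosevich and \L aba
\cite{il} and by Konyagin and \L aba \cite{kl}. In \cite{kol} it is shown that,
for a well-distributed set, infinitely many gaps of a fixed length force $K$ to
be a polytope. The thickening argument used there now gives the following.

\begin{corollary}\label{cor:gaps}
Let $\epsilon,\lambda>0$. Let $\Lambda\subseteq\RR^d$ be a set whose points are
at $K$-distance at least $\epsilon/2$ from each other, and which has at least
$\lambda|Q|$ points in some arbitrarily large cubes $Q$. If $D_K(\Lambda)$
misses infinitely many disjoint intervals of length $\epsilon$ in $(0,\infty)$,
then $K$ is a polytope with at most
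$$
d+\frac{3200\cdot2^d}{\lambda\,\epsilon^d\,|K|}
$$
pairs of facets.
\end{corollary}

\Proof{Corollary \ref{cor:gaps}}
The open $K$-balls of radius $\epsilon/4$ about the points of $\Lambda$ are
disjoint. Their union has upper density at least $\lambda(\epsilon/4)^d|K|$, and
its distance set misses the midpoints of the given intervals. Hence
$\rho(K)\ge\lambda(\epsilon/4)^d|K|>0$. By \cite{kol} the body $K$ is a
polytope, and Theorem \ref{th:main} bounds $N-d$.
\Qed

To prove Theorem \ref{th:main} we first turn it into a question about linear
forms: how dense can a set be if each of $N$ given forms maps it into a set of
density $1/2$? This step selects a good scale from a lacunary sequence, as in
\cite{bourgain,kol}. The second moment bound for pairwise independent events
(see \cite{cg}) then gives $1/(N+1)$. The factor $2^{-d}$ comes from a
deformation in which intervals grow about their midpoints and merge when they
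meet. Christ and Iliopoulou \cite{ci} used such a deformation on the circle for
the trilinear Riesz--Sobolev functional; we show, by the Brunn--Minkowski
inequality, that it works for any family of forms. This yields the bound
$ed\,2^{-d}/N$. The rest of the proof removes the factor $d$, by slicing and by
induction on the dimension.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of the main theorems}

\noindent{\bf Proof of Theorem \ref{th:main}.}

\noindent{\em Notation}:
The density of a set $E$ in a set $Q$ is $|E\cap Q|/|Q|$. A {\em system} is a
finite set $\cL$ of nonzero, pairwise non-proportional linear forms on a
Euclidean space. Its rank $r(\cL)$ is the dimension of its span, and its
{\em excess} is $k(\cL)=|\cL|-r(\cL)$.

For $\cF\subseteq\cL$ we define a system $\cL/\cF$ on the common kernel of
$\cF$. Restrict the forms of $\cL$ to this kernel, discard those that vanish,
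and keep one from each class of proportional restrictions. Then
$r(\cL)=r(\cF)+r(\cL/\cF)$. We write $\cL/\ell$ for $\cL/\{\ell\}$.

A measurable set $B\subseteq\RR$ is {\em $(\beta,L)$-thin} if
$|B\cap I|\le\beta|I|+L$ for every bounded interval $I$. It is
{\em $\beta$-balanced} if $\bigl||B\cap I|-\beta|I|\bigr|\le3$ for every such
$I$. For $\beta=(\beta_\ell)\in[0,1]^\cL$, let $\alpha_R(\cL;\beta)$ be the
supremum of the density of
$$
\bigcap_{\ell\in\cL}\ell^{-1}(B_\ell)
$$
in a cube of side $R$, over all $(\beta_\ell,1)$-thin sets $B_\ell$. Thinness is
translation invariant, so translating the cube changes nothing. A single number
in place of $\beta$ stands for a constant vector. We put
$$
\alpha(\cL;\beta)=\inf_{R>0}\alpha_R(\cL;\beta),\qquad
\phi(\cL)=2^{r(\cL)}\,\alpha(\cL;\tfrac12).
$$
Both are equal to $1$ for the empty system.

\begin{lemma}\label{lm:basic}
\begin{itemize}
\item[(i)] $\alpha_R\to\alpha$ as $R\to\infty$. The limit is the same if we use
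the dilates of any parallelepiped in place of cubes, or $(\beta_\ell,L)$-thin
sets for any fixed $L>0$. It is also unchanged if the forms are multiplied by
nonzero constants, or if the space is divided by their common kernel.
\item[(ii)] $\alpha(\cL;\beta)$ is nondecreasing and $1$-Lipschitz in each
$\beta_\ell$, and the convergence $\alpha_R\to\alpha$ is uniform in $\beta$.
\item[(iii)] If $\cF\subseteq\cL$ then
$\alpha(\cL;\beta)\le\alpha(\cF;\beta)\,\alpha(\cL/\cF;\beta)$, where each form
keeps its own $\beta_\ell$. For linearly independent forms
$\alpha\le\prod\beta_\ell$. Consequently
\begin{equation}\label{product}
\phi(\cL)\le1\qquad\mbox{and}\qquad\phi(\cL)\le\phi(\cF)\,\phi(\cL/\cF).
\end{equation}
\item[(iv)] Every $(\beta,1)$-thin set is contained in a $\beta$-balanced set.
\end{itemize}
\end{lemma}

\Proof{Lemma \ref{lm:basic}}
(i) A large dilate of one parallelepiped can be tiled, up to a negligible
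proportion, by translates of any fixed parallelepiped. So the limit exists,
equals the infimum, and does not depend on the shape. By scaling it does not
depend on $L$, and therefore not on the normalization of the forms. For the last
claim use a product parallelepiped.

(ii) Let $B$ be $(\beta+\epsilon,1)$-thin. In each interval $[j,j+1)$,
$j\in\ZZ$, keep a proportion $\beta/(\beta+\epsilon)$ of $B$. The part kept is
$(\beta,3)$-thin. The rest is $(\epsilon,3)$-thin, so its preimage under a form
has density at most $\epsilon+O(1/R)$ in a cube of side $R$. This proves the
Lipschitz property. The convergence is uniform because the $\alpha_R$ are
nondecreasing in $\beta$ and their limit is continuous.

(iii) Use a parallelepiped $Q_1\times Q_2$, with $Q_2$ in the common kernel of
$\cF$ and $Q_1$ in a complement. The conditions coming from $\cF$ involve only
the first variable. When that variable is fixed, the forms of $\cL/\cF$ must map
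the second variable into translates of thin sets. Fubini's theorem gives the
first claim. A single form has $\alpha\le\beta$, and the second claim follows by
induction. Deleting forms does not decrease $\alpha$, so by keeping only a basis
we get $\phi\le1$.

(iv) Let $b_j=|B\cap[j,j+1)|$ and
$u_j=\sup_{m\le j}\sum_{m\le i<j}(b_i-\beta)$. Then $0\le u_j\le1$ and
$u_{j+1}=\max\{0,u_j+b_j-\beta\}$. Hence
$$
b_j':=\beta+u_{j+1}-u_j=\max\{\beta-u_j,b_j\}\in[b_j,1].
$$
Enlarge $B\cap[j,j+1)$ within $[j,j+1)$ to measure $b_j'$. The sums of
$b_j'-\beta$ telescope, so the new set is $\beta$-balanced.
\Qed

Theorem \ref{th:main} splits into the following two statements.

\begin{othm}\label{th:reduction}
Let $K=\Set{x\in\RR^d:\ |\ell(x)|\le1\mbox{ for all }\ell\in\cL}$ be a polytope,
where every form of the system $\cL$ defines a pair of facets. Then
$\rho(K)\le\alpha(\cL;\frac12)$.
\end{othm}

\begin{othm}\label{th:forms}
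Every system $\cL$ with $k(\cL)\ge1$ satisfies
$$
\phi(\cL)\le\min\Set{\frac{3200}{k(\cL)},\ \frac{e\,r(\cL)}{|\cL|},\ \frac34}.
$$
If $r(\cL)=2$ then also $\phi(\cL)\le4/(|\cL|+1)$.
\end{othm}

\noindent{\bf Theorems \ref{th:reduction} and \ref{th:forms} imply Theorem
\ref{th:main}:}
The system which defines $K$ has $N$ forms, rank $d$ and excess $N-d$, and
$\rho(K)\le2^{-d}\phi(\cL)$.
\Qed

\Proof{Theorem \ref{th:reduction}}
Choose $v_\ell$ in the relative interior of the facet $K\cap\{\ell=1\}$. Choose
$\delta>0$ so that the discs $U_\ell=\Set{h\in\ker\ell:\ |h|\le\delta}$ satisfy
$v_\ell+2U_\ell\subseteq\partial K$.

Let $A$ have upper density $\rho$, and suppose that $D_K(A)$ misses positive
numbers $t_0,t_1,\ldots$ with $t_{i+1}\ge2t_i$. Fix $0<\epsilon<1/2$ and $M>0$,
and then $\kappa>0$ with
$$
\kappa\bigl(M\sqrt d+\max_\ell|v_\ell|\bigr)\le\delta.
$$
Let $n$ be a large integer. Take a compact subset of $A$ which has density close
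to $\rho$ in a very large cube, and repeat it periodically, leaving corridors of
fixed width between the cubes. This produces a closed periodic set $A^*$, of
density at least $\rho-\epsilon$, which misses the distances
$t_0,\ldots,t_{n^2}$. Below, $\Norm{\cdot}$ is the $L^2$ norm for normalized
measure on a period cube.

Let $u_{\ell,i}$ be the indicator function of $A^*+t_iU_\ell$. It is
nondecreasing in $i$. Since $A^*-A^*$ does not meet $t_i(v_\ell+2U_\ell)$, we
have $u_{\ell,i}(x)+u_{\ell,i}(x+t_iv_\ell)\le1$ for $i\le n^2$. In terms of the
operators
$$
P_{\ell,i}u(x)=\frac1{\kappa t_i}\int_0^{\kappa t_i}u(x+sv_\ell)\,ds,\qquad
G_{\ell,i}u(x)=P_{\ell,i}u(x)-P_{\ell,i}u(x+t_iv_\ell),
$$
this gives
\begin{equation}\label{half}
2P_{\ell,i}u_{\ell,i}-1\le G_{\ell,i}u_{\ell,i}.
\end{equation}
At the frequency $\xi$, the Fourier multiplier of $G_{\ell,i}$ has modulus at
most $\min\{2\pi\tau,\,2/(\pi\kappa\tau)\}$, where
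$\tau=t_i|\langle\xi,v_\ell\rangle|$. The $t_i$ are lacunary, so
$\sum_i\Norm{G_{\ell,i}u}^2\le C_\kappa\Norm{u}^2$ for every $u$.

By monotonicity there is $a\in\{0,n,\ldots,n^2-n\}$ with
$\sum_\ell\Norm{u_{\ell,a+n}-u_{\ell,a}}^2\le|\cL|/n$. There is then an $i$ with
$a<i\le a+n$ and $\sum_\ell\Norm{G_{\ell,i}u_{\ell,a}}^2\le C_\kappa|\cL|/n$.
As $G_{\ell,i}$ has norm at most $2$, it follows that
$\Norm{G_{\ell,i}u_{\ell,i}}=O(n^{-1/2})$ for all $\ell$, with a constant that
depends only on $\kappa$ and $|\cL|$. By \eqref{half}, if $n$ is large then
\begin{equation}\label{good}
P_{\ell,i}u_{\ell,i}(x)\le\tfrac12+\epsilon\qquad\mbox{for all }\ell\in\cL
\end{equation}
outside a periodic set of density less than $\epsilon$.

Put $L=\kappa t_i$. By averaging over translates we find a cube $Q$ of side $ML$
and a compact set $E\subseteq A^*\cap Q$, with $|E|\ge(\rho-3\epsilon)|Q|$, on
which \eqref{good} holds. Let $B_\ell=\ell(E)$, and let $b=\ell(x)$ with
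$x\in E$. Suppose that $0\le s\le L$ and $b+s=\ell(x')$ with $x'\in E$. Then
$x+sv_\ell-x'$ lies in $\ker\ell$ and has length at most $\delta t_i$, so
$u_{\ell,i}(x+sv_\ell)=1$. Thus \eqref{good} gives
$$
|B_\ell\cap[b,b+L)|\le(\tfrac12+\epsilon)L\qquad(b\in B_\ell).
$$
For a compact interval $I$, we can cover $B_\ell\cap I$ from left to right by at
most $|I|/L+1$ such intervals $[b,b+L)$. Hence $B_\ell$ is
$(\frac12+\epsilon,L)$-thin. Since $E\subseteq\bigcap\ell^{-1}(B_\ell)$, scaling
by $1/L$ gives $\rho-3\epsilon\le\alpha_M(\cL;\frac12+\epsilon)$. Let
$M\to\infty$ and then $\epsilon\to0$.
\Qed

\Proof{Theorem \ref{th:forms}}
We use five lemmas. The first two give the bounds in terms of the rank. The
other three deal with the passage from $\cL$ to $\cL/\ell$.

\begin{lemma}\label{lm:dilation}
If $\lambda\ge1$ and $\lambda\beta\in[0,1]^\cL$ then
$\alpha(\cL;\lambda\beta)\ge\lambda^{r(\cL)}\alpha(\cL;\beta)$.
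\end{lemma}

\Proof{Lemma \ref{lm:dilation}}
By Lemma \ref{lm:basic} we may assume that the space has dimension $r=r(\cL)$
and that $\lambda\beta_\ell<1$ for all $\ell$. Let $Q$ be a cube of side $R$ and
let $\epsilon>0$. Approximating in measure, we find $(\beta_\ell,2)$-thin sets
$B_\ell$, each a finite union of disjoint compact intervals, such that
$\bigcap\ell^{-1}(B_\ell)$ has density at least $\alpha(\cL;\beta)-\epsilon$ in
$Q$.

We enlarge these sets in steps, starting from $B_\ell(1)=B_\ell$. At stage $s$
the set $B_\ell(s)\supseteq B_\ell$ is a finite union of compact intervals, and
each of its components $J$ satisfies
\begin{equation}\label{component}
|J|=s\,|J\cap B_\ell|.
\end{equation}
If $s<\lambda$, dilate every component of every $B_\ell(s)$ about its midpoint
by a common factor $\theta$. Take the largest $\theta\le\lambda/s$ for which,
for each $\ell$, the dilated components have disjoint interiors. Their unions
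are the sets $B_\ell(\theta s)$, and \eqref{component} persists. Every step but
the last reduces the number of components, so we reach $s=\lambda$ after
finitely many steps.

A {\em cell} at stage $s$ is a nonempty set $C=\bigcap\ell^{-1}(J_\ell)$, where
$J_\ell$ is a component of $B_\ell(s)$. Cells are compact and convex. Let $V(s)$
be the total volume of the cells that meet $Q$. Let $C'$ be defined like $C$,
but with the dilated intervals. Since
$\ell(C-C)\subseteq[-|J_\ell|,|J_\ell|]$ for every $\ell$, we have
$$
C'\supseteq C+\frac{\theta-1}2\,(C-C).
$$
The Brunn--Minkowski inequality gives $|C'|^{1/r}\ge\theta|C|^{1/r}$. The sets
$C'$ that come from different cells overlap in measure zero. If $C$ meets $Q$
then $C'$ lies in a cell of the next stage that meets $Q$. Hence
$V(\theta s)\ge\theta^rV(s)$, and in the end
$$
V(\lambda)\ge\lambda^r\bigl(\alpha(\cL;\beta)-\epsilon\bigr)R^r.
$$

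By \eqref{component}, a component $J$ of $B_\ell(\lambda)$ has
$|J|\le\lambda(\beta_\ell|J|+2)$. So its length is at most
$L=2\lambda/(1-\lambda\max\beta_\ell)$, which does not depend on $R$. Summing
\eqref{component} over the components inside an interval shows that
$B_\ell(\lambda)$ is $(\lambda\beta_\ell,2\lambda+2L)$-thin. The final cells
have bounded diameter, so those that meet $Q$ lie in a cube of side $R+O(1)$.
Let $R\to\infty$, use Lemma \ref{lm:basic}(i), and let $\epsilon\to0$.
\Qed

\begin{lemma}\label{lm:rank}
A system $\cL$ of $n\ge1$ forms and rank $r$ has $\phi(\cL)\le er/n$. If $r=2$
then $\phi(\cL)\le4/(n+1)$. If $r=2$ and $n=3$ then $\phi(\cL)\le3/4$.
\end{lemma}

The last bound is the analogue, for densities, of a case of the Riesz--Sobolev
inequality on compact connected groups \cite{ci}.

\Proof{Lemma \ref{lm:rank}}
If $r=1$ then $n=1$ and $\phi\le1$ suffices. Let $r\ge2$ and
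$\frac12\le\beta<1$. Lemma \ref{lm:dilation} with $\lambda=2\beta$ gives
\begin{equation}\label{up}
\phi(\cL)\le\beta^{-r}\alpha(\cL;\beta).
\end{equation}
By Lemma \ref{lm:basic}(iv), to bound $\alpha(\cL;\beta)$ we may take the sets
$B_\ell$ to be $\beta$-balanced. Let $\chi_\ell$ be the indicator function of
$\ell^{-1}(B_\ell)$. For $\ell\ne\ell'$, the means of $\chi_\ell-\beta$ and of
$(\chi_\ell-\beta)(\chi_{\ell'}-\beta)$ over a cube of side $R$ are $O(1/R)$. To
see this, integrate first along a direction in which $\ell'$ is constant and
$\ell$ is not.

Put $a=1+n(1-\beta)/\beta$. The function
$1+\beta^{-1}\sum_\ell(\chi_\ell-\beta)$ has mean square $a+O(1/R)$, and it
equals $a$ on $\bigcap\ell^{-1}(B_\ell)$. Hence $\alpha(\cL;\beta)\le1/a$.
Taking $\beta=1-1/r$ in \eqref{up} we obtain
$$
\phi(\cL)\le\Bigl(1+\frac1{r-1}\Bigr)^{r-1}\frac r{n+r-1},
$$
which contains the first two claims.

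If $n=3$, the cubic terms cancel in $\prod\chi_\ell+\prod(1-\chi_\ell)$, so this
function has mean $\beta^3+(1-\beta)^3+O(1/R)$. Therefore
$\alpha(\cL;\frac23)\le\frac13$, and for $r=2$ inequality \eqref{up} gives
$\phi(\cL)\le\frac94\cdot\frac13=\frac34$.
\Qed

For a system $\cM=\{\mu_1,\ldots,\mu_n\}$ and $g\in[0,1]^n$ we write
$$
\Phi_\cM(g)=2^{r(\cM)}\alpha(\cM;g/2).
$$
This is at most $\phi(\cM)$, and it vanishes if some $g_i=0$. The next lemma
shows that it decays quadratically as the numbers $1/g_i-1$ grow.

\begin{lemma}\label{lm:decay}
Suppose that $\phi_0=\phi(\cM)>0$ and $g\in(0,1]^n$. Let $S$ be the sum of the
numbers $1/g_i-1$, with one largest term left out. Then
$$
\Phi_\cM(g)\le F(S),\qquad\mbox{where}\quad
F(S)=\frac{4\phi_0}{\bigl(1+\phi_0S/(2e)\bigr)^2}.
$$
\end{lemma}

The function $F$ is convex and decreasing, and $\int_0^\infty F=8e$ whatever the
value of $\phi_0$.

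\Proof{Lemma \ref{lm:decay}}
Write $\Phi=\Phi_\cM(g)$. We may assume that $\Phi>0$, that $n\ge2$, and that
the numbers $a_i=\log(1/g_i)$ satisfy $a_1\ge a_2\ge\cdots$. For $s\ge0$ put
$$
\cJ_s=\Set{\mu_i:\ a_i>s},\qquad r(s)=r(\cJ_s),\qquad
\sigma(s)=\int_0^sr(u)\,du.
$$
Choose a basis $\cB$ of the span of $\cM$ greedily from the list
$\mu_1,\mu_2,\ldots$. Then $\cB\cap\cJ_u$ is a basis of the span of $\cJ_u$ for
every $u$, so $\sigma(s)=\sum_{\mu_i\in\cB}\min\{s,a_i\}$.

Let $0\le s<a_2$. Apply Lemma \ref{lm:basic}(iii) to the subset $\cJ_s$ of
$\cJ_s\cup\cB$, and then Lemma \ref{lm:dilation} with $\lambda=e^s$:
$$
\Phi\le2^{r(s)}\alpha\bigl(\cJ_s;\tfrac12e^{-s}\bigr)
\prod_{\mu_i\in\cB\setminus\cJ_s}e^{-a_i}\le\phi(\cJ_s)\,e^{-\sigma(s)}.
$$
We also have $\phi_0\le\phi(\cJ_s)$ by \eqref{product}, and
$\phi(\cJ_s)\le e\,r(s)/|\cJ_s|$ by Lemma \ref{lm:rank}. Therefore
$$
|\cJ_s|\le e\,r(s)\min\Set{\frac1{\phi_0},\frac{e^{-\sigma(s)}}\Phi}.
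$$
On $[0,a_2)$ the system $\cJ_s$ contains two non-proportional forms, so
$r(s)\ge2$ and $s\le\sigma(s)/2$. Using $\sigma$ as the variable of integration,
and recalling that $\Phi\le\phi_0$, we get
$$
S\le\int_0^{a_2}|\cJ_s|e^s\,ds
\le e\int_0^\infty\min\Set{\frac{e^{\sigma/2}}{\phi_0},\frac{e^{-\sigma/2}}\Phi}d\sigma
=e\Bigl(\frac4{\sqrt{\Phi\phi_0}}-\frac2{\phi_0}\Bigr).
$$
Solving for $\Phi$ gives the lemma.
\Qed

Next we slice along the level sets of one form. On a slice, forms with
proportional restrictions impose a single joint condition. We show that this
condition can have density near $1/2$ on few slices only.

\begin{lemma}\label{lm:slice}
Let $r(\cL)\ge2$, $\ell_0\in\cL$ and $\cM=\cL/\ell_0=\{\mu_1,\ldots,\mu_n\}$.
Let $q_i+1$ be the number of forms of $\cL$ that restrict to a nonzero multiple
of $\mu_i$. Then there is a random vector $g\in[0,1]^n$ such that
\begin{equation}\label{slice1}
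\phi(\cL)\le2\,\EE\,\Phi_\cM(g)
\end{equation}
and, whenever $q_i\ge1$,
\begin{equation}\label{slice2}
\PP\bigl(1/g_i-1<t\bigr)\le8t/q_i\qquad(t>0).
\end{equation}
\end{lemma}

\Proof{Lemma \ref{lm:slice}}
Use coordinates $(y,z)$ with $y\in\ker\ell_0$ and $z=\ell_0$. After
normalization the other forms are $\mu_i(y)+cz$, where $c$ runs over a set
$\Gamma_i\subseteq\RR$ with $q_i+1$ elements. Implied constants may depend on
$\cL$.

\medskip\noindent{\em Construction of $g$ and proof of \eqref{slice1}.}
Let $\epsilon>0$ be small. By Lemma \ref{lm:basic}(ii) there is an integer $M$
with $\alpha_M(\cM;\cdot)\le\alpha(\cM;\cdot)+\epsilon$. Take a perfect square
$m\ge M/\epsilon$, put $\nu_0=\lceil\epsilon^{-3}\rceil$, and let $R$ be a very
large multiple of $2Mm^{\nu_0+1}$. By Lemma \ref{lm:basic}(iv) there are
$\frac12$-balanced sets $B_{i,c}$ such that, with
$C_i(z)=\bigcap_{c\in\Gamma_i}(B_{i,c}-cz)$, the set
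$$
E=\Set{(y,z):\ \mu_i(y)\in C_i(z)\mbox{ for all }i}
$$
has density at least $\alpha(\cL;\frac12)-\epsilon$ in a cube $Q$ of side $R$.
(We have dropped the condition on $\ell_0$.) Let $\EE_Q$ denote the mean over
$Q$.

Call $[jT,(j+1)T)$, $j\in\ZZ$, a $T$-interval. Let $b_i^T(y,z)$ be the density
of $C_i(z)$ in the $T$-interval that contains $\mu_i(y)$. Integrating along an
edge of $Q$ on which $\mu_i$ is not constant, we find
$$
\EE_Q\bigl(b_i^T-b_i^{mT}\bigr)^2
=\EE_Q\bigl(b_i^T\bigr)^2-\EE_Q\bigl(b_i^{mT}\bigr)^2+O(mT/R).
$$
The right side telescopes over $T=m,m^2,\ldots,m^{\nu_0}$. So for one of these
$T$, with $T'=mT$, we have $\sum_i\EE_Q(b_i^T-b_i^{T'})^2=O(\epsilon^3)$. The
set $X$ on which $b_i^T>b_i^{T'}+\epsilon$ for some $i$ then has density
$O(\epsilon)$ in $Q$.

Fix $z$ and tile the corresponding slice of $Q$ by cubes $Q'$ of side $2MT$.
Except for a proportion $O(MT/T')=O(\epsilon)$ of these cubes, each $\mu_i(Q')$
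lies in one $T'$-interval, so that the vector $b=(b_i^{T'})$ is constant on
$Q'$. For such a cube, let $C_i'$ be the part of $C_i(z)$ in those $T$-intervals
where its density is at most $b_i+\epsilon$. The set $C_i'$ is
$(\min\{1,b_i+\epsilon\},2T)$-thin, and $\mu_i$ maps $(E\setminus X)\cap Q'$
into it. By the choice of $M$ and Lemma \ref{lm:basic}(ii), the density of
$E\setminus X$ in $Q'$ is at most $\alpha(\cM;b)+O(\epsilon)$. Averaging over
the cubes and over $z$ gives
$$
\alpha(\cL;\tfrac12)\le\EE_Q\,\alpha\bigl(\cM;b^{T'}\bigr)+O(\epsilon).
$$
Let $g$ be a limit in distribution of $2b^{T'}$ along a sequence $\epsilon\to0$.
We have $T'\to\infty$ and $b_i^{T'}\le\frac12+3/T'$, so $g\in[0,1]^n$. Since
$\alpha(\cM;\cdot)$ is continuous and $r(\cL)=r(\cM)+1$, we get \eqref{slice1}.

\medskip\noindent{\em Proof of \eqref{slice2}.}
Fix $i$ with $q=q_i\ge1$. The distribution of $2b_i^{T'}$ is a mixture of the
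distributions of functions
$$
\gamma(z)=2|C_i(z)\cap I|/T',\qquad z\mbox{ uniform in }W,
$$
where $I$ is a $T'$-interval and $W$ is an interval of length $\sqrt{T'}$. We
fix $I$ and $W$. All $o(1)$ terms refer to $T'\to\infty$ and are uniform in $I$,
$W$ and the balanced sets.

For $c\in\Gamma_i$ let $f_c$ be $1$ on $B_{i,c}$ and $-1$ elsewhere. Suppose
that $f,f'$ are translates of two of these functions, possibly of the same one,
and that $c\ne c'$ lie in $\Gamma_i$. For an interval $J$ with $|J|=O(T')$,
integration along the lines on which $u+c'h$ is constant gives
\begin{equation}\label{orth}
\frac1{|I||J|}\int_J\int_If(u+ch)f'(u+c'h)\,du\,dh=O(1/|J|).
\end{equation}
Let $\langle\cdot\rangle$ denote the mean over $u\in I$ and over ordered pairs
$c\ne c'$ in $\Gamma_i$. Put
$$
\Delta(z)=\bigl\langle|f_c(u+cz)-f_{c'}(u+c'z)|\bigr\rangle,\qquad
w(z)=1+q\bigl(1-\Delta(z)\bigr).
$$
For numbers $a,a'=\pm1$ we have $|a-a'|=1-aa'$. It follows that
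\begin{equation}\label{w}
w(z)=\frac1{(q+1)T'}\int_I\Bigl(\sum_cf_c(u+cz)\Bigr)^2du
\ge\frac{q+1}2\,\gamma(z)\ge0.
\end{equation}
It also follows, by \eqref{orth}, that $w$ has mean $1+o(1)$ on $W$ and on
$W+[0,H]$, where $H=(T')^{1/4}$. Hence $\EE g_i\le2/(q+1)$. For $t\ge1/3$,
Markov's inequality bounds the left side of \eqref{slice2} by
$2(1+t)/q\le8t/q$.

Now let $t<1/3$. Any two of the sets $B_{i,c}-cz$ have density $\frac12+o(1)$ in
$I$, and both contain $C_i(z)$. Therefore
\begin{equation}\label{Delta}
\Delta(z)\le2\bigl(1-\gamma(z)\bigr)+o(1).
\end{equation}
Fix $z_0\in W$ and define
$$
\psi(h)=\bigl\langle|f_c(u+cz_0+ch)-f_c(u+cz_0+c'h)|\bigr\rangle.
$$
The function $\psi$ is continuous, $\psi(0)=0$, and by \eqref{orth} its mean on
$[0,H]$ is $1+o(1)$. We claim that
\begin{equation}\label{shift}
|\Delta(z+h)-\psi(h)|\le\Delta(z)+o(1)\qquad(z\in W,\ 0\le h\le H).
\end{equation}
Indeed, shifting $u$ by $O(\sqrt{T'})$ changes the mean of a bounded function
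over $I$ by $o(1)$. In the definition of $\Delta(z+h)$, replace
$f_{c'}(u+c'z+c'h)$ by $f_c(u+cz+c'h)$. The error is at most $\Delta(z)+o(1)$,
as we see by shifting $u$ by $c'h$. The new mean is $\psi(h)+o(1)$, as we see by
shifting $u$ by $c(z-z_0)$.

Put $\eta=2t/(1+t)<1/2$, fix $0<\eta'<\eta$, and let
$Z=\Set{z\in W:\ \gamma(z)>1-\eta'/2}$. Let $p$ be an integer nearest to
$1/(2\eta)$. Then $2(p-1)\eta\le1-\eta$, so for large $T'$ the intermediate
value theorem gives points $h_j\in[0,H]$ with
$$
\psi(h_j)=2j\eta,\qquad j=0,\ldots,p-1.
$$
By \eqref{Delta} and \eqref{shift} we have $|\Delta-2j\eta|<\eta$ on $Z+h_j$,
once $T'$ is large. So these $p$ translates of $Z$ are disjoint, and
$w\ge q(1-(2j+1)\eta)$ on $Z+h_j$. They all lie in $W+[0,H]$, where $w\ge0$.
Hence
$$
(1+o(1))|W|\ge q|Z|\,(p-p^2\eta)\ge q|Z|\,\frac{1-\eta^2}{4\eta}.
$$
Pass to the limit in distribution, and then let $\eta'\uparrow\eta$. Since
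$1-\eta/2=1/(1+t)$ and $t<1/3$, we obtain
$$
\PP\bigl(1/g_i-1<t\bigr)\le\frac{4\eta}{q(1-\eta^2)}
=\frac{8t}q\cdot\frac{1+t}{1+2t-3t^2}\le\frac{8t}q.
$$
\Qed

\begin{lemma}\label{lm:step}
For every system $\cL$ and every $\ell_0\in\cL$,
$$
\bigl(k(\cL)-k(\cL/\ell_0)\bigr)\,\phi(\cL)\le400.
$$
\end{lemma}

\Proof{Lemma \ref{lm:step}}
Put $\cM=\cL/\ell_0$ and $q=k(\cL)-k(\cM)$. We may assume that $q\ge1$ and
$\phi(\cL)>0$. Then $r(\cL)\ge2$, and $\phi(\cM)>0$ by \eqref{product}. In the
notation of Lemma \ref{lm:slice} we have $q=\sum q_i$.

Suppose first that $q_i\ge q/100$ for some $i$. The form $\ell_0$ and the
$q_i+1$ forms belonging to $\mu_i$ make up a system of rank $2$. By
\eqref{product} and Lemma \ref{lm:rank}, $\phi(\cL)\le4/(q_i+3)\le400/q$.

Otherwise put $q'=0.99q$, take $g$ from Lemma \ref{lm:slice}, and for $q_i\ge1$
define $\tau_i=(1/g_i-1)/q_i$. By \eqref{slice2}, $\PP(\tau_i<t)\le8t$ for all
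$t>0$. The function $F$ of Lemma \ref{lm:decay} decreases to $F(\infty)=0$, so
\begin{equation}\label{EF}
\EE F(q'\tau_i)=\int_0^\infty\PP(q'\tau_i<s)\,|F'(s)|\,ds
\le\frac8{q'}\int_0^\infty F=\frac{64e}{q'}.
\end{equation}
Consider a value of $g$ with no zero coordinate. Let $i_*$ be the index left out
in Lemma \ref{lm:decay}, and let $q_*=q-q_{i_*}\ge q'$. With all sums restricted
to $q_i\ge1$, we have $S\ge\sum_{i\ne i_*}q_i\tau_i$. As $F$ is convex and
decreasing,
$$
\Phi_\cM(g)\le F(S)\le\sum_{i\ne i_*}\frac{q_i}{q_*}F(q_*\tau_i)
\le\sum_i\frac{q_i}{q'}F(q'\tau_i).
$$
The last sum also bounds $\Phi_\cM(g)=0$ when $g$ has a zero coordinate. Now
\eqref{slice1} and \eqref{EF} give
$$
\phi(\cL)\le2\cdot\frac q{q'}\cdot\frac{64e}{q'}=\frac{128e}{0.9801\,q}<\frac{400}q.
$$
\Qed

\noindent{\bf Proof of Theorem \ref{th:forms} (continued).}
In view of Lemma \ref{lm:rank}, it remains to show that $k(\cL)\ge1$ implies
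$$
\phi(\cL)\le\tfrac34\qquad\mbox{and}\qquad k(\cL)\,\phi(\cL)\le3200.
$$
We use induction on the rank. Systems of rank at most $1$ have excess $0$, and
the second inequality is trivial for excess $0$.

Suppose that no three forms of $\cL$ are linearly dependent, and take any
$\ell\in\cL$. No two of the other forms become proportional on $\ker\ell$, so
$k(\cL/\ell)=k(\cL)$. By \eqref{product} we have $\phi(\cL)\le\phi(\cL/\ell)$,
and the induction hypothesis applies.

Otherwise some $\cF=\{\ell_1,\ell_2,\ell_3\}\subseteq\cL$ has rank $2$. Put
$\cL'=\cL/\ell_1$ and $\cL''=\cL/\cF$. Up to normalization of the forms, $\cL''$
is the quotient of $\cL'$ by the restriction of $\ell_2$. Let $k\ge k'\ge k''$
be the excesses of $\cL,\cL',\cL''$. By \eqref{product} and Lemma \ref{lm:rank},
$$
\phi(\cL)\le\phi(\cL'),\qquad\phi(\cL)\le\tfrac34\,\phi(\cL'')\le\tfrac34.
$$
Two applications of Lemma \ref{lm:step} and the induction hypothesis give
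\begin{align*}
k\,\phi(\cL)&\le(k-k')\,\phi(\cL)+(k'-k'')\,\phi(\cL')+\tfrac34\,k''\phi(\cL'')\\
&\le400+400+\tfrac34\cdot3200=3200.
\end{align*}
This proves Theorem \ref{th:forms}, and with it Theorem \ref{th:main}.
\Qed

\Proof{Theorem \ref{th:examples}}
(a) and (b). Write $k=N-d$ as a sum $q_1+\cdots+q_{d-1}$ of nonnegative
integers. In the coordinates $(y_1,\ldots,y_{d-1},z)$ define $K$ by the $N$
inequalities
$$
|z|\le2k+\tfrac12,\qquad
|y_i+jz|\le k^2+j^2+\tfrac12\quad(1\le i<d,\ \ j=0,\ldots,q_i).
$$
Each of them defines a pair of facets, because there is a point at which it is
an equality and all the others are strict. For the first inequality take
$z=2k+\frac12$ and all $y_i=-k^2$. For the inequality with indices $(i,j)$ take
$z=2j$, $y_i=k^2-j^2+\frac12$, and $y_{i'}=-k^2$ for $i'\ne i$. At that point
$$
0<y_i+j'z=k^2+j'^2+\tfrac12-(j-j')^2,\qquad -k^2\le y_{i'}+j'z\le j'^2.
$$

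Let $P$ be the set on which the $N$ forms $z$ and $y_i+jz$ all have modulus less
than $1/4$, and let $A=\ZZ^d+P$. The forms have integer coefficients, so none of
them takes a value in $\ZZ+\frac12$ on $A-A=\ZZ^d+2P$. But the right sides of
the inequalities defining $K$ lie in $\ZZ+\frac12$. So if $\Norm{x}_K$ is an odd
integer, one of the forms takes a value in $\ZZ+\frac12$ at $x$. Hence $D_K(A)$
contains no odd integer. The density of $A$ is
\begin{equation}\label{volume}
|P|=\int_{-1/4}^{1/4}\ \prod_{i=1}^{d-1}\max\Set{0,\tfrac12-q_i|z|}\,dz.
\end{equation}
Take $q_1=k$ and the other $q_i=0$. Then \eqref{volume} equals $\frac34\,2^{-d}$
if $k=1$, and $2^{-d}/k$ if $k\ge2$.

For $k\ge2$ the set $P$ is the parallelepiped given by $|y_1+kz|<\frac14$ and
$|y_i|<\frac14$ for all $i$. Its half-open version has the same difference set,
so we may use it in place of $P$. This version tiles $\RR^d$ along the lattice
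on which $y_1+kz$ and all $y_i$ lie in $\frac12\ZZ$. That lattice contains
$\ZZ^d$ with index $2^dk$, which gives the partition in (a).

The same argument justifies two claims in the Introduction. For $d=2$ and $k=1$
it applies to $\Set{|y|,|z|,|y+z|\le\frac12}$, a linear image of the regular
hexagon. And if all $q_i$ equal $q\ge2$, then \eqref{volume} equals
$2^{1-d}/(qd)$. Choosing the $q_i$ as equal as possible therefore gives the
lower bound in Remark \ref{rem:constant}.

(c) Let $K=\Set{|\ell_j|\le1,\ j=1,\ldots,N}$. For $a\in[0,2]^N$ put
$$
A_a=\Set{x:\ \ell_j(x)\in a_j+[0,1)+2\ZZ\mbox{ for all }j}.
$$
No $\ell_j$ takes an odd integer value on $A_a-A_a$, so $D_K(A_a)$ contains no
odd integer. The density of $A_a$ in any cube has mean $2^{-N}$ with respect to
$a$. Fatou's lemma, applied to one minus this density along a sequence of
growing cubes, shows that $\overline\delta(A_a)\ge2^{-N}$ for some $a$.
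\Qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
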